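\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\huaH}{\mathcal{H}}
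\newcommand{\nil}{\mathrm{nil}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Rational homotopy theory of post-groups]{Post-Lie$_\infty$ algebras and the rational homotopy theory of post-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that post-Lie$_\infty$ algebras classify the rational homotopy types of simplicial post-groups (skew braces). More precisely, the $\infty$-category of nilpotent post-Lie$_\infty$ algebras over $\Q$ is equivalent to that of nilpotent rational simplicial post-groups. No finiteness assumption is made, and nilpotence is required of left multiplications only. The equivalence extends the group of formal flows and is explicit for positively graded algebras. It rests on a rectification theorem which holds integrally and without nilpotence: up to homotopy, a post-group or a post-Lie$_\infty$ algebra is a fibration with two sections that meet in a single point. As applications, we identify the rational cohomology of a nilpotent post-group with that of its post-Lie algebra, determine the homotopy type of free simplicial post-groups, and compute the cohomology of semisimple post-Lie algebras in all degrees.
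\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rational homotopy theory}

The homotopy theory of Lie algebras owes much of its geometric meaning to Quillen's theorem \cite{Qu}: positively graded differential graded (dg) Lie algebras over $\Q$ classify connected simplicial groups up to rational equivalence. Following Sullivan \cite{Su}, Neisendorfer \cite{Ne} extended this to nilpotent homotopy types of finite type, and an $\infty$-categorical form of his result was given by Stonek \cite{St}. For discrete objects it reduces to the Malcev correspondence between nilpotent Lie algebras and uniquely divisible nilpotent groups. Under that correspondence Lie algebra cohomology becomes group cohomology, by theorems of Nomizu \cite{No} and Pickel \cite{Pi}. Explicit integration functors are built from polynomial forms on simplices \cite{Be,Ge}.

\subsection{Post-Lie algebras}

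Post-Lie algebras were discovered by Vallette \cite{Va} in the homology of partition posets. They also describe flat connections with parallel torsion and govern Lie group integrators \cite{ML}. After earlier work on pre-Lie$_\infty$ algebras \cite{CL} and on operator homotopy post-Lie algebras \cite{TBGS}, Lazarev, Sheng and Tang \cite{LST} set up their homotopy theory. They described post-Lie$_\infty$ algebras explicitly, related them to $L_\infty$-actions and homotopy Rota-Baxter operators, and constructed the cohomology which controls deformations. This cohomology has been applied to regularity structures in \cite{BST}. That theory is infinitesimal. It leaves open which homotopy types post-Lie$_\infty$ algebras describe, and what their cohomology measures on the global side.

\subsection{Post-groups}

The global counterparts of post-Lie algebras are the post-groups of Bai, Guo, Sheng and Tang \cite{BGST}. They are the same as the skew braces of Guarnieri and Vendramin \cite{GV}, and each of them gives a set-theoretic solution of the Yang-Baxter equation. For ordinary algebras, integration goes back to the group of formal flows of Agrachev and Gamkrelidze \cite{AG}. It was extended to post-Lie algebras in \cite{BGST}, and Trappeniers \cite{Tr} proved a general Lazard correspondence. Beyond degree zero, Rota-Baxter operators on strict Lie $2$-groups were studied in \cite{Ji,LW}. Recently Letourmy \cite{Le} developed parallel cohomology theories for skew braces and post-Lie algebras from their description by two sections of a projection. We use the same description. To our knowledge, neither an integration theory for post-Lie$_\infty$ algebras nor a comparison of cohomology across the Lazard correspondence has been available.

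\subsection{Main results and outline of the paper}

Call a post-Lie$_\infty$ algebra $\fa$ nilpotent if it has no homology in negative degrees and, for each $n$, the operators $[x,-]$ and $x\rhd-$ with $x\in H_0(\fa)$ generate a nilpotent algebra of endomorphisms of $H_n(\fa)$. Positively graded algebras are nilpotent. Nilpotent and rational simplicial post-groups are introduced in Definition \ref{def:nilpost}, and connected ones are always nilpotent. Our principal result is the analogue of Quillen's theorem.

\begin{mainthm}
There is an equivalence of $\infty$-categories
\[
\Int:\{\text{nilpotent post-Lie$_\infty$ algebras over }\Q\}\longrightarrow
\{\text{nilpotent rational simplicial post-groups}\}
\]
with $\pi_n\Int(\fa)\cong H_n(\fa)$. Every nilpotent simplicial post-group has a rationalization. In particular, connected simplicial post-groups up to rational equivalence are classified by positively graded post-Lie$_\infty$ algebras up to $\infty$-quasi-isomorphism.
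\end{mainthm}

Section \ref{sec:pairs} contains the algebraic input. We show that a free post-group or a free post-Lie algebra can be built by attaching cells to a diagram of free groups or free Lie algebras.

In Section \ref{sec:rect}, we deduce the rectification theorem (Theorem \ref{thm:rect}). A simplicial post-group is equivalent to a map of pointed connected spaces with two sections whose homotopy intersection is contractible. An arbitrary $\mathbb Z$-graded post-Lie$_\infty$ algebra has the same description in terms of formal moduli problems. We also show that the additive group of a free simplicial post-group is the loop space of a wedge indexed by planar rooted trees.

Section \ref{sec:lie} treats the correspondence between groups and Lie algebras. The result is classical for connected objects and in finite type. We include a direct proof because we need it without finiteness assumptions and compatibly with underlying spaces. The Main Theorem is then proved in Section \ref{sec:int}, together with a formula for $\Int$.

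In Section \ref{sec:coh}, we prove a Nomizu theorem: the cohomology of \cite{LST} for a nilpotent post-Lie algebra is the Quillen cohomology of the corresponding post-group. We also reduce the cohomology of any post-group or post-Lie algebra to that of groups or Lie algebras by two exact sequences. This yields a closed formula in the semisimple case.

\subsection{Notation and conventions}

The ground field $\bk$ has characteristic zero. Complexes are homologically $\mathbb Z$-graded, and we often write $\pi_n$ for their homology. We denote by $\cG$, $\PG$, $\cL$ and $\PL$ the $\infty$-categories obtained by inverting weak equivalences of simplicial groups, simplicial post-groups, dg Lie algebras and dg post-Lie algebras. The classifying space functor $\mathrm B$ identifies $\cG$ with the $\infty$-category of pointed connected spaces.

Post-Lie$_\infty$ algebras are algebras over the Koszul resolution of the post-Lie operad. In \cite{LST} their operations are written on a shifted space, and our degree $n$ is degree $-n-1$ there. The bar-cobar construction functorially replaces a post-Lie$_\infty$ algebra by an $\infty$-quasi-isomorphic dg post-Lie algebra, and it preserves positive gradings \cite[\S11.4]{LV}, \cite{Va2}. So $\PL$ is also the $\infty$-category of post-Lie$_\infty$ algebras with $\infty$-quasi-isomorphisms inverted.

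We use two standard facts.
\begin{enumerate}[(F1)]
\item The forgetful functors from these four $\infty$-categories to spaces or complexes are conservative, preserve sifted colimits and have left adjoints \cite[\S5.5.8]{HTT}, \cite[\S7]{PS}.
\item Let $\cL_{\ge0}$ and $\PL_{\ge0}$ consist of the objects with no homology in negative degrees. Each of $\cG,\PG,\cL_{\ge0},\PL_{\ge0}$ is the $\infty$-category of product-preserving presheaves of spaces on the ordinary category of its finitely generated free objects, with generators in degree zero \cite[\S\S5.5.8--5.5.9]{HTT}.
\end{enumerate}
In the situation of (F2), $|A|$ is the underlying pointed space of $A$, that is, its value on the free object of rank one. The Postnikov truncations of $A$ are denoted by $\tau_kA$.

\section{Section pairs and free objects}\label{sec:pairs}

This section describes free post-groups and free graded post-Lie algebras by cell attachments. The two settings are treated in parallel and are called the group case and the Lie case. All Lie algebras here are graded, with zero differential.

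\begin{defi}(\cite{Va})
A {\bf post-Lie algebra} is a Lie algebra $(\fa,[\cdot,\cdot])$ with a bilinear operation $\rhd$ such that each $x\rhd-$ is a derivation and
\[
\{x,y\}\rhd z=x\rhd(y\rhd z)-y\rhd(x\rhd z),\qquad\text{where }\{x,y\}=[x,y]+x\rhd y-y\rhd x.
\]
Then $(\fa,\{\cdot,\cdot\})$ is a Lie algebra, called {\bf sub-adjacent}. Graded and dg versions follow the Koszul sign rule.
\end{defi}

\begin{defi}(\cite{BGST})
A {\bf post-group} is a group $(B,\cdot)$ with an operation $\rhd$ such that each $a\rhd-$ is an automorphism and
\[
(a\circ b)\rhd c=a\rhd(b\rhd c),\qquad\text{where }a\circ b=a\cdot(a\rhd b).
\]
Then $(B,\circ)$ is a group. As for skew braces, $(B,\cdot)$ and $(B,\circ)$ are called the {\bf additive} and the {\bf multiplicative group}.
\end{defi}

We say {\bf post-object} for either notion.

\begin{defi}(cf.\ \cite{Le})
A {\bf section pair} $A=(G,E)$ consists of morphisms $p:E\to G$ and $s_0,s_1:G\to E$ with $ps_0=ps_1=\Id$. Equivalently, it is a functor on the full subcategory $\Delta_{\le1}$ of the simplex category spanned by $[0]$ and $[1]$. For groups or Lie algebras we put $H=\ker p$ and define $\theta:G\to H$ by
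\[
\theta(x)=s_1(x)s_0(x)^{-1},\qquad\text{respectively}\qquad\theta(x)=s_1(x)-s_0(x).
\]
\end{defi}

A post-object $B$ has a section pair $DB$. Here $H$ is the additive group or the underlying Lie algebra, $G$ is the multiplicative group or the sub-adjacent Lie algebra, and $E=H\rtimes G$ with respect to $\rhd$. The section $s_0$ is the standard one and $s_1(x)=(x,x)$, so that $\theta$ is the identity map of $B$.

\begin{pro}[{\cite[Propositions 2.6 and 2.9]{Le}; see also \cite{BE}}]\label{pro:strict}
The functor $D$ is an equivalence from post-objects to section pairs for which $\theta$ is bijective.
\end{pro}

The inverse sends $A$ to $H$, with $a\rhd-$ given by the adjoint action of $s_0\theta^{-1}(a)$. This works equally in the graded case.

Let $V$ be a set, or a graded vector space in the Lie case. Write $F(V)$ for the free group or Lie algebra and $\Free(V)$ for the free post-object on $V$. Define section pairs
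\[
P(V)=(1,F(V)),\qquad Q(V)=(F(V),F(V)*F(V)),
\]
where $1$ is the trivial object and the sections of $Q(V)$ are the two inclusions. Then
\begin{equation}\label{eq:PQ}
\Hom(P(V),A)=\Hom(V,H),\qquad\Hom(Q(V),A)=\Hom(V,G),
\end{equation}
and $\theta$ is represented by a natural morphism $j:P(V)\to Q(V)$.

An element $\eta\in H$, homogeneous in the Lie case, gives a map $P(t)\to A$, where $t$ is a single generator of the same degree. Let $A[\eta]$ be the pushout of $j:P(t)\to Q(t)$ along this map. In both components $j$ is the inclusion of a free factor, so
\begin{equation}\label{eq:cell}
A[\eta]=(G*F(t),\,E*F(t)),\qquad p(t)=s_0(t)=t,\qquad s_1(t)=\eta t\ \text{ or }\ \eta+t.
\end{equation}
We say that $A[\eta]$ is obtained by {\bf attaching a cell}.

\begin{defi}
A section pair of groups is {\bf separated} if $s_0(x)$ and $s_1(x)$ are not conjugate in $E$ for any $x\ne1$. A section pair of Lie algebras is {\bf separated} if $s_0(x)\ne s_1(x)$ for all $x\ne0$.
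\end{defi}

In either case $\theta$ is then injective.

\begin{lem}\label{lem:cell}
If $A$ is separated and $\eta\notin\theta(G)$, then $A[\eta]$ is separated.
\end{lem}

\begin{proof}
\emph{The group case.} Suppose that $1\ne x\in G*F(t)$ and that $s_0(x)$ is conjugate to $s_1(x)$. We may replace $x$ by a conjugate. If $x\in G$, the retraction $E*F(t)\to E$ shows that $A$ is not separated. So we may assume that $x$ is a cyclically reduced word
\[
x=t^{\epsilon_1}a_1\cdots t^{\epsilon_n}a_n,\qquad n\ge1,\quad\epsilon_i=\pm1,\quad a_i\in G,
\]
where indices are read modulo $n$ and $a_i\neq1$ whenever $\epsilon_i\ne\epsilon_{i+1}$. By \eqref{eq:cell}, $s_1(x)$ is conjugate to $t^{\epsilon_1}b_1\cdots t^{\epsilon_n}b_n$, where $b_i$ is given by
\[
\begin{array}{c|cccc}
(\epsilon_i,\epsilon_{i+1})&(1,1)&(-1,-1)&(1,-1)&(-1,1)\\ \hline
b_i&s_1(a_i)\eta&\eta^{-1}s_1(a_i)&s_1(a_i)&\eta^{-1}s_1(a_i)\eta
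\end{array}
\]
This word is cyclically reduced, and so is $s_0(x)=t^{\epsilon_1}s_0(a_1)\cdots t^{\epsilon_n}s_0(a_n)$. Conjugate cyclically reduced words in $E*F(t)$ that involve $t$ differ by a cyclic permutation; this is \cite[Theorem IV.2.5]{LS} with trivial associated subgroups. Hence there is an $r$ with $b_i=s_0(a_{i+r})$ for all $i$. Applying $p$ gives $a_i=a_{i+r}$, and therefore $b_1=s_0(a_1)$.

In the first two columns of the table, this equation gives $\eta=\theta(a_1^{-1})$ and $\eta=\theta(a_1)$. In the last two, it says that $s_0(a_1)$ is conjugate to $s_1(a_1)$, with $a_1\ne1$. Each alternative contradicts the hypotheses.

\emph{The Lie case.} We have $s_0G\cap s_1G=0$, since $s_0a=s_1b$ implies $a=b$. Choose a homogeneous basis of $E$ containing bases of $s_0G$ and $s_1G$. The Poincar\'e-Birkhoff-Witt theorem gives, inside the enveloping algebra $U(E)$,
\begin{equation}\label{eq:pbw}
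s_0U(G)\cap s_1U(G)=\bk,\qquad\big(s_0U(G)+s_1U(G)\big)\cap E=s_0G+s_1G.
\end{equation}
The algebra $U(E*F(t))$ is graded by the number of letters $t$. Its $n$-th component $U(E)t\cdots tU(E)$ is a copy of $U(E)^{\otimes(n+1)}$, and the same holds for $G$. On the $n$-th component, $s_0$ acts as $s_0^{\otimes(n+1)}$, while $s_1$ acts as $s_1^{\otimes(n+1)}$ plus terms with fewer letters $t$.

Suppose that $s_0x=s_1x$ for some nonzero $x\in G*F(t)$. Write $x=x_0+\cdots+x_n$ in this grading, with $x_n\ne0$. Comparing top components and using \eqref{eq:pbw}, we find $x_n=ct^n$ with $0\ne c\in\bk$. As $x$ lies in the augmentation ideal, $n\ge1$. The next component reads
\[
s_0^{\otimes n}(x_{n-1})-s_1^{\otimes n}(x_{n-1})=c\sum_{i=0}^{n-1}t^i\eta\,t^{n-1-i}.
\]
Apply the augmentation to all tensor factors except the first. We obtain $s_0u-s_1u=c\eta$ for some $u\in U(G)$. By \eqref{eq:pbw}, $\eta=s_0a+s_1b$ with $a,b\in G$. Since $p\eta=0$, we have $a=-b$, so $\eta=\theta(b)$, a contradiction.
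\end{proof}

\begin{pro}\label{pro:free}
The map $P(V)\to D\Free(V)$ is a transfinite composite of cell attachments. In particular, for $D\Free(V)$ we have $E=F(V)*s_0G$.
\end{pro}

\begin{proof}
The pair $P(V)$ is separated. Well-order the (homogeneous) elements of its kernel $H$. Run through them, attaching a cell along each one that is not yet in the image of $\theta$ and taking unions at limit stages. Repeat the procedure with the resulting pair, countably many times, and let $A$ be the union. All transition maps are injective, and a directed union of separated pairs is separated. By Lemma \ref{lem:cell}, $\theta$ is injective for $A$, and it is surjective by construction. Hence $A\cong DB$ for a post-object $B$.

For any post-object $B'$, the map $\theta$ of $DB'$ is bijective. By \eqref{eq:PQ}, each cell attachment induces a bijection on $\Hom(-,DB')$. Thus
\[
\Hom(B,B')=\Hom(P(V),DB')=\Hom(V,B'),
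\]
and $B=\Free(V)$. The last assertion follows from \eqref{eq:cell}.
\end{proof}

In the Lie case, the last assertion reflects Vallette's description of free post-Lie algebras \cite{Va}. A different notion of free post-group, generated by a magma, is studied in \cite{AEM}.

\section{Rectification}\label{sec:rect}

We now replace the bijectivity of $\theta$ by a homotopy invariant condition and prove that nothing is lost. No nilpotence is assumed in this section. The triple $(\cP,\cC,\cB)$ stands for $(\PG,\cG,\text{spaces})$ or for $(\PL,\cL,\text{complexes})$.

\subsection{Transversal section pairs}

Let $\SP(\cC)$ be the $\infty$-category of functors $\Delta_{\le1}\to\cC$. It is presented by strict section pairs with the projective model structure \cite[Proposition 1.3.4.25]{HA}. The split surjection $p$ is a fibration, so $H$ is its homotopy fibre.

\begin{defi}
An object of $\SP(\cC)$ is {\bf transversal} if $\theta:G\to H$ is a weak equivalence. Such objects span a full subcategory $\SP^{\mathrm{tr}}(\cC)$.
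\end{defi}

Define $\mu:G\times G\to E$ by $\mu(x,y)=s_1(x)s_0(y)$, or by $s_1(x)+s_0(y)$ in the Lie case.

\begin{lem}\label{lem:trans}
The following conditions on a section pair are equivalent.
\begin{enumerate}[\rm(i)]
\item It is transversal.
\item The map $\mu:\pi_nG\times\pi_nG\to\pi_nE$ is bijective for all $n$.
\item The homotopy pullback of $\mathrm Bs_0,\mathrm Bs_1:\mathrm BG\to\mathrm BE$ is contractible. In the Lie case, the homotopy pullback of $s_0,s_1$ is zero.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the group case. The map $e\mapsto(e\cdot s_0p(e)^{-1},p(e))$ is an isomorphism of simplicial sets $E\cong H\times G$, under which $\mu(x,y)=(\theta(x),xy)$. So (i) holds exactly when $\mu$ is a weak equivalence.

Up to inverting $y$, $\mu$ is an orbit map for the action $(x,y)e=s_1(x)es_0(y)^{-1}$ of $G\times G$ on $E$. By equivariance, it is a weak equivalence if and only if it is bijective on $\pi_0$ and on the higher homotopy groups at the identity. This is (ii). An orbit map is also a weak equivalence if and only if the homotopy quotient is contractible. Here the homotopy quotient is the pullback in (iii).

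In the Lie case the same formulas apply additively, and the pullback in (iii) is the homotopy fibre of $(x,y)\mapsto s_1x-s_0y$.
\end{proof}

\begin{thm}\label{thm:rect}
The functor $D:\cP\to\SP^{\mathrm{tr}}(\cC)$ is an equivalence of $\infty$-categories.
\end{thm}

\begin{proof}
Regard $G$, $E$ and $H$ as functors to $\cB$. The decomposition $E\cong H\times G$ makes $H$ a natural retract of $E$. Hence $G$ and $H$ preserve sifted colimits, and on strict section pairs they preserve fibrations and trivial fibrations. Their left adjoints are given by $Q$ and $P$, as in \eqref{eq:PQ}.

A section pair is therefore transversal exactly when it is local with respect to the maps $j:P(t)\to Q(t)$, with $t$ of arbitrary degree in the Lie case. So $\SP^{\mathrm{tr}}(\cC)$ is a reflective subcategory closed under sifted colimits. Let $L$ be the reflection. The functor $H:\SP^{\mathrm{tr}}(\cC)\to\cB$ preserves sifted colimits and has the left adjoint $LP$. It is conservative, because $G\simeq H$ and $E\simeq H\times H$ on transversal pairs.

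The composite $HD$ is the forgetful functor of $\cP$, which has the same three properties by (F1). By the comparison theorem for monadic functors \cite[Corollary 4.7.3.16]{HA}, it remains to show that
\[
LP(V)\longrightarrow D\Free(V)
\]
is an equivalence for each $V\in\cB$. In the Lie case we may assume that $V$ has zero differential. In the group case both sides commute with sifted colimits, so we may assume that $V$ is a finite set.

Now apply Proposition \ref{pro:free}. By \eqref{eq:cell}, both components of every stage of the construction are free. In each component, a cell attachment is thus a pushout of cofibrant objects along a cofibration, and hence a homotopy pushout. Likewise the unions are homotopy colimits. Since colimits in $\SP(\cC)$ are computed componentwise, $P(V)\to D\Free(V)$ is a transfinite composite of pushouts of the maps $j$ in the $\infty$-category $\SP(\cC)$. It is therefore inverted by $L$. Its target is transversal, which finishes the proof.
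\end{proof}

By the Lurie-Pridham theorem \cite{DAG,Pr}, $\cL$ is equivalent to the $\infty$-category of formal moduli problems over $\bk$. Lemma \ref{lem:trans} then gives the following.

\begin{cor}
Simplicial post-groups are equivalent to maps $Y\to X$ of pointed connected spaces equipped with two sections whose homotopy pullback $X\times_YX$ is a point. Post-Lie$_\infty$ algebras are equivalent to the same data in formal moduli problems.
\end{cor}

\begin{rmk}
In \cite[\S4.1]{LST}, a post-Lie$_\infty$ structure is characterized as an $L_\infty$-action of a graded space on itself, subject to a strict identity for the acting brackets. Theorem \ref{thm:rect} provides a homotopy invariant counterpart. The acting algebra may live on a different complex, provided that the semidirect product has a second section transversal to the first.
\end{rmk}

\subsection{Free simplicial post-groups}

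For a pointed simplicial set $K$, let $\Free_*(K)$ be the simplicial post-group freely generated in each degree by the simplices other than the base point. Write $v(T)$ for the number of vertices of a tree $T$.

\begin{thm}\label{thm:james}
If $K$ is connected, the additive group $H$ of $\Free_*(K)$ satisfies
\[
\mathrm BH\simeq\bigvee_T\Sigma K^{\wedge v(T)},
\]
where $T$ runs over the isomorphism classes of planar rooted trees.
\end{thm}

\begin{proof}
By Proposition \ref{pro:free}, in each simplicial degree $H$ is the kernel of a projection $F(V)*G\to G$. This kernel is freely generated by the conjugates $g\rhd v$, with $g\in G$ and $v\in V$. So $H$ is Milnor's free simplicial group on the connected pointed simplicial set $M=G_+\wedge K$, and $\mathrm BH\simeq\Sigma M$ by \cite{Mil}. As simplicial sets, $G\cong H\simeq\Omega\Sigma M$. The James splitting $\Sigma(\Omega\Sigma M)_+\simeq\bigvee_{n\ge0}\Sigma M^{\wedge n}$ (see \cite{Mil}) now gives
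\[
\Sigma M\simeq\bigvee_{n\ge0}\Sigma K\wedge M^{\wedge n}.
\]
Using the suspension coordinate, substitute this equivalence for each factor $M$ on the right, and iterate. A planar rooted tree is a root together with an ordered list of such trees. So after $r$ rounds, the summands containing no $M$ are the $\Sigma K^{\wedge v(T)}$ for trees with at most $r$ levels, and later rounds leave them unchanged. Every other summand has at least $r+1$ connected smash factors and is therefore $r$-connected. Hence the resulting map from the full wedge to $\Sigma M$ is a weak equivalence.
\end{proof}

By the Hilton-Milnor theorem, the homotopy groups of $\Free_*(S^n)$ for $n\geq1$ are thus explicit sums of homotopy groups of spheres.

\section{The Lie correspondence for nilpotent homotopy types}\label{sec:lie}

Here we establish the form of the theorems of Quillen and Neisendorfer that will be applied to section pairs. In this section and the next, $\bk=\Q$.

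\begin{defi}
An object $A$ of $\cG$ or $\cL_{\ge0}$ is {\bf nilpotent} if $\pi_0A$ acts nilpotently on $\pi_nA$ for every $n\ge0$. A nilpotent simplicial group is {\bf rational} if all its homotopy groups are uniquely divisible. The corresponding full subcategories are denoted by $\cL^\nil$, $\cG^\nil$ and $\cG^\nil_\Q$.
\end{defi}

Let $(\cC,\cC^\flat)$ be either $(\cG,\cG_\Q^\nil)$ or $(\cL_{\ge0},\cL^\nil)$. For a rational vector space $V$ and $m\geq1$, let $K(V,m)\in\cC^\flat$ be the abelian object whose only homotopy group is $\pi_m=V$. It is the only object of $\cC$ with these homotopy groups. For a discrete object $N$,
\begin{equation}\label{eq:EM}
\pi_i\Map_\cC(N,K(V,m))=H^{m+1-i}(N;V)\qquad(0\le i\le m),
\end{equation}
and the higher homotopy groups vanish. The right side is group or Chevalley-Eilenberg cohomology with trivial coefficients.

\begin{lem}\label{lem:post}
A truncated object of $\cC$ lies in $\cC^\flat$ if and only if it is obtained from the trivial object by finitely many steps, each of which replaces an object $A$ by the homotopy fibre of a map $A\to K(V,m)$.
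\end{lem}

\begin{proof}
Such fibres lie in $\cC^\flat$ by the long exact homotopy sequence. For groups, the converse is the principal refinement of the Postnikov tower of a nilpotent space \cite[Chapter II]{HMR}.

For Lie algebras, represent the given object by a dg Lie algebra $A$ concentrated in degrees $0,\dots,n$. The subspace $V\subset A_n$ of cycles annihilated by $A_0$ is a central dg ideal. The cone of $V\to A$ is a dg Lie algebra quasi-isomorphic to $A/V$, and it surjects onto $K(V,n+1)$ with kernel $A$. By nilpotence, finitely many such quotients remove $\pi_nA$. We conclude by induction on $n$.
\end{proof}

Let $\cN$ be the category of nilpotent Lie algebras over $\Q$. The Baker-Campbell-Hausdorff (BCH) formula identifies it with the category of uniquely divisible nilpotent groups. Hence $\cN$ is a full subcategory of both choices of $\cC^\flat$. Let $N_{r,c}\in\cN$ be the free object of rank $r$ and class $c$, and let $F_r\in\cC$ be the free group or Lie algebra of rank $r$. There are compatible maps $F_r\to N_{r,c}$.

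\begin{lem}\label{lem:good}
For a truncated object $A\in\cC^\flat$, the map
\[
\colim_c\Map_\cC(N_{r,c},A)\longrightarrow\Map_\cC(F_r,A)=|A|^r
\]
is an equivalence.
\end{lem}

\begin{proof}
Both sides commute with finite limits in $A$. By Lemma \ref{lem:post} and \eqref{eq:EM}, it suffices to prove that $\colim_cH^i(N_{r,c};V)\to H^i(F_r;V)$ is bijective for $i\ge1$. For $i=1$ all these groups equal $V^r$. For $i\ge2$ the target vanishes.

Grade the Lie algebra $N_{r,c}$ by word length. In weights at most $c$, its Chevalley-Eilenberg complex agrees with that of the free Lie algebra. So for $i\ge2$, the space $H_i(N_{r,c};\Q)$ is concentrated in weights between $c+1$ and $ic$. Consequently $H_i(N_{r,c'};\Q)\to H_i(N_{r,c};\Q)$ is zero for $c'\ge ic$, and the colimit vanishes.

The group case follows, because the rational homology of a finite-dimensional object of $\cN$ as a group is naturally isomorphic to its homology as a Lie algebra \cite{Pi}, \cite[\S5]{SW}.
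\end{proof}

\begin{thm}\label{thm:exp}
There is an equivalence $\Exp:\cL^\nil\to\cG^\nil_\Q$ which is the BCH correspondence on $\cN$ and admits a natural equivalence $|\Exp A|\simeq|A|$.
\end{thm}

\begin{proof}
Let $\bT$ be the full subcategory of $\Pro(\cN)$ on the towers $N_r=(N_{r,c})_c$. Let $\bT_\cC$ be the category of the free objects $F_r$. Pronilpotent rational completion gives a functor $\bT_\cC\to\bT$ sending $F_r$ to $N_r$, together with natural maps $F_r\to N_r$. Write $u_\cC$ for restriction of presheaves along this functor. For $A\in\cC^\flat$, define a presheaf on $\bT$ by
\[
\rho_\cC(A)(N_r)=\lim_k\Map_{\Pro(\cC)}(N_r,\tau_kA)=\lim_k\colim_c\Map_\cC(N_{r,c},\tau_kA).
\]
By Lemma \ref{lem:good} and the convergence of Postnikov towers, the maps $F_r\to N_r$ induce a natural equivalence
\begin{equation}\label{eq:unit}
u_\cC\rho_\cC(A)\simeq A.
\end{equation}
In particular, the $r$ standard inclusions $N_1\to N_r$ identify $\rho_\cC(A)(N_r)$ with $|A|^r$. These inclusions come from both categories $\bT_\cC$. So by (F2) we obtain functors
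\[
\Exp=u_\cG\rho_\cL:\cL^\nil\to\cG,\qquad\Log=u_\cL\rho_\cG:\cG^\nil_\Q\to\cL_{\ge0},
\]
where the subscript $\cL$ stands for $\cL_{\geq0}$. They commute with underlying spaces. For $N\in\cN$, both $\rho_\cL(N)$ and $\rho_\cG(N)$ equal $\Hom_{\Pro(\cN)}(-,N)$. Hence $\Exp$ and $\Log$ restrict to the identity of $\cN$.

Since they commute with underlying spaces, the two functors preserve truncations, the objects $K(V,m)$, and the homotopy fibres in Lemma \ref{lem:post}. They therefore take values in $\cG^\nil_\Q$ and $\cL^\nil$ respectively.

Applying $\Exp$ to mapping spaces gives a natural morphism of presheaves
\[
\rho_\cL(A)\longrightarrow\rho_\cG(\Exp A).
\]
We claim that it is an equivalence. It suffices to check this on $N_1=\Q$, where it becomes a natural endomorphism of the functor $A\mapsto|A|$ fixing $1\in|\Q|$. By \eqref{eq:unit} for $r=1$, this functor is corepresented by $\Q$ on $\cC^\flat$. The Yoneda lemma shows that the endomorphism is the identity, which proves the claim. Thus
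\[
\Log\Exp A=u_\cL\rho_\cG(\Exp A)\simeq u_\cL\rho_\cL(A)\simeq A
\]
naturally in $A$. Exchanging groups and Lie algebras gives $\Exp\Log\simeq\Id$.
\end{proof}

To transport transversality in degree zero, we need a fact about factorizations. The rationalization of a nilpotent group $E$ is denoted by $E_\Q$. This functor is exact and preserves pullbacks and central extensions \cite[Chapter I]{HMR}.

\begin{lem}\label{lem:fact}
\begin{enumerate}[\rm(i)]
\item Let $X,Y$ be subalgebras of $E\in\cN$. Then addition $X\times Y\to E$ is bijective if and only if BCH multiplication $X\times Y\to E$ is bijective.
\item Let $X,Y$ be subgroups of a nilpotent group $E$. If multiplication $X\times Y\to E$ is bijective, then so is multiplication $X_\Q\times Y_\Q\to E_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Each of these maps is injective exactly when the two factors intersect trivially, and $X_\Q\cap Y_\Q=(X\cap Y)_\Q$. We prove the statements about surjectivity by induction on the class of $E$. Let $Z$ be the last nontrivial term of the lower central series.

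(i) For $z\in Z$, the equation $z=x+y$ is equivalent to $x=z\cdot y^{-1}$, and hence to $z=x\cdot y$. So $Z\subset X+Y$ if and only if $Z\subset XY$. If $E=X+Y$, the induction hypothesis gives $E=XYZ=XZY$, and this equals $XY$. If $E=XY$, it gives $E=X+Y+Z$, and this equals $X+Y$.

(ii) By induction, $E_\Q=X_\Q Z_\Q Y_\Q$. The map $(x,y)\mapsto xy^{-1}$ is a surjective homomorphism $X\times_{E/Z}Y\to Z$. Its rationalization is the surjective homomorphism $X_\Q\times_{E_\Q/Z_\Q}Y_\Q\to Z_\Q$ given by the same formula. Hence $Z_\Q\subset X_\Q Y_\Q$, and $E_\Q=X_\Q Y_\Q$.
\end{proof}

\section{Integration of post-Lie$_\infty$ algebras}\label{sec:int}

We can now prove the Main Theorem and describe the integration functor.

\begin{defi}\label{def:nilpost}
An object of $\PG$ or $\PL_{\ge0}$ is {\bf nilpotent} if the semidirect product $E=H\rtimes G$ is nilpotent. A nilpotent simplicial post-group is {\bf rational} if $E$ is rational. The corresponding full subcategories are denoted by $\PL^\nil$, $\PG^\nil$ and $\PG^\nil_\Q$.
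\end{defi}

The retract $G$ of $E$ is then also nilpotent, respectively rational, and so is $H$.

\begin{rmk}
In the Lie case this agrees with the definition in the introduction, which says that $\pi_0E$ acts nilpotently on every $\pi_nH$. Indeed, assume the latter condition. The map $\pi_nG\to\Hom(\pi_0H,\pi_nH)$ given by $y\mapsto y\rhd-$ is $\pi_0G$-equivariant, and its target is a nilpotent module. On its kernel we have $\{x,y\}=[x,y]+x\rhd y$, so the kernel is nilpotent too. Hence $\pi_nG$ and $\pi_nE$ are nilpotent modules. The converse is immediate.

For ordinary algebras this is the $L$-nilpotency of \cite{Tr}. It is strictly weaker than the vanishing of all long products. For example, Fried's four-dimensional pre-Lie algebra \cite{Fr} is $L$-nilpotent, but has no nonzero element $x$ with $x\rhd-=0$.
\end{rmk}

\begin{thm}\label{thm:main}
There is an equivalence $\Int:\PL^\nil\to\PG^\nil_\Q$ with a natural equivalence $|\Int(\fa)|\simeq|\fa|$. The additive and multiplicative groups of $\Int(\fa)$ are obtained by applying $\Exp$ to the underlying and the sub-adjacent Lie algebras of $\fa$.
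\end{thm}

\begin{proof}
Applied componentwise, $\Exp$ gives an equivalence $\SP(\cL^\nil)\simeq\SP(\cG^\nil_\Q)$. We check that it preserves and reflects condition (ii) of Lemma \ref{lem:trans}. For $n\ge1$, the map in that condition is $s_1+s_0$ on both sides, and $\Exp$ preserves $\pi_n$. For $n=0$, the group $\pi_0\Exp E$ is the BCH group of $\pi_0E$. So Lemma \ref{lem:fact}(i) applies to the subalgebras $s_1\pi_0G$ and $s_0\pi_0G$.

The equivalence therefore restricts to transversal pairs. By Theorem \ref{thm:rect}, we may put
\[
\Int=D^{-1}\circ\Exp\circ D.
\]
The remaining assertions hold because $\Exp$ commutes with underlying spaces, and hence with the fibre $H$ of $p$.
\end{proof}

For an ordinary nilpotent post-Lie algebra $\fa$, the post-group $\Int(\fa)$ is the set $\fa$ with the BCH product of $[\cdot,\cdot]$ and the operation determined by
\begin{equation}\label{eq:flows}
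W(x)\rhd y=e^{x\rhd-}(y),\qquad W(x)=\mathrm{BCH}(s_1x,-s_0x).
\end{equation}
Here the operation on the left is that of the post-group, and $W:\fa\to\fa$ is bijective. This is the construction of \cite{AG,BGST,Tr}.

The next result reduces integration in higher degrees to \eqref{eq:flows}. It is modelled on Berglund's exponential group of a dg Lie algebra \cite{Be}. Let $\Omega_m$ be the algebra of polynomial forms on the $m$-simplex, placed in degrees $-m,\dots,0$.

\begin{pro}\label{pro:explicit}
Let $\fa$ be a non-negatively graded dg post-Lie algebra. Assume that for each $m$ some term of the lower central series of $E$ vanishes in degrees at most $m$, as happens when $\fa$ is positively graded. Then $\Int(\fa)$ is represented by the simplicial post-group obtained by applying \eqref{eq:flows} degreewise to the cycles
\[
\fa_{[m]}=Z_0(\Omega_m\otimes\fa).
\]
\end{pro}

\begin{proof}
Only the components of $\fa$ of degree at most $m$ contribute to $\fa_{[m]}$. So $\fa_{[m]}$ is an ordinary nilpotent post-Lie algebra. Let $V$ be a finite-dimensional space in degree zero. The simplicial set
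\[
\Hom(\Free(V),\fa_{[\bullet]})=\Hom(\Free(V),\Omega_\bullet\otimes\fa)
\]
computes $\Map(\Free(V),\fa)$, naturally in $\Free(V)$ \cite[\S4.8]{Hi}. By (F2), $\fa$ is the geometric realization of $\fa_{[\bullet]}$. The comparison map $\colim_m\Int(\fa_{[m]})\to\Int(\fa)$ is an equivalence on underlying spaces, hence an equivalence.
\end{proof}

Together with the bar-cobar construction, this attaches to every positively graded post-Lie$_\infty$ algebra an explicit simplicial skew brace. By \cite{GV}, it also gives a strict simplicial solution of the Yang-Baxter equation.

\begin{thm}\label{thm:rat}
The inclusion $\PG^\nil_\Q\subset\PG^\nil$ has a left adjoint $B\mapsto B_\Q$. It rationalizes the multiplicative group, so that $\pi_n(B_\Q)=\pi_n(B)\otimes\Q$ for $n\geq1$.
\end{thm}

\begin{proof}
The rationalization of nilpotent spaces is left adjoint to the inclusion $\cG_\Q^\nil\subset\cG^\nil$, and it rationalizes each homotopy group \cite[Chapter II]{HMR}. Applying it componentwise gives a left adjoint on section pairs. It preserves condition (ii) of Lemma \ref{lem:trans}: for $n\ge1$ this is clear, and for $n=0$ it is Lemma \ref{lem:fact}(ii). Now apply Theorem \ref{thm:rect}.
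\end{proof}

We call $\lambda(B)=\Int^{-1}(B_\Q)$ the {\bf post-Lie$_\infty$ model} of $B$. Part (i) below completes the proof of the Main Theorem.

\begin{cor}
\begin{enumerate}[\rm(i)]
\item The functor $\lambda$ identifies the localization of connected simplicial post-groups at the maps inducing isomorphisms on $\pi_*\otimes\Q$ with the $\infty$-category of positively graded post-Lie$_\infty$ algebras.
\item For a connected pointed simplicial set $K$, the model $\lambda(\Free_*(K))$ is the free graded post-Lie algebra on $\widetilde H_*(K;\Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) A left adjoint with a fully faithful right adjoint is the localization at the maps that it inverts. By Theorem \ref{thm:main}, connected objects correspond to algebras with homology in positive degrees. Every such algebra has a positively graded model by homotopy transfer.

(ii) For $\fb\in\PL^\nil$ there are natural equivalences
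\[
\Map(\lambda(\Free_*(K)),\fb)\simeq\Map(\Free_*(K),\Int\fb)\simeq\Map_*(K,|\fb|)\simeq\Map\big(\Free(\widetilde H_*(K;\Q)),\fb\big).
\]
The algebra $\Free(\widetilde H_*(K;\Q))$ is positively graded, hence nilpotent, so the Yoneda lemma applies.
\end{proof}

\section{Cohomology of post-groups and post-Lie algebras}\label{sec:coh}

The equivalences above control mapping spaces, and therefore also cohomology. We first compare the cohomology of the two sides and then show how to compute it.

Let $B$ be an ordinary post-group or post-Lie algebra. A {\bf $B$-module} $M$ is an abelian group object $B\ltimes M\to B$ over $B$. Its $n$-fold bar construction over $B$ is an Eilenberg-MacLane object $K_B(M,n)\to B$. The {\bf Quillen cohomology} of $B$ is
\[
\huaH^{n+1}(B;M)=\pi_0\Map_{/B}(B,K_B(M,n)),\qquad n\ge0.
\]
For a post-Lie algebra $\fa$ and the adjoint module $\fa\otimes\bk[\varepsilon]/(\varepsilon^2)$, this is the cohomology $\huaH^*(\fa;\fa)$ of \cite{LST}; see \cite[Remark 3.2]{LST} and \cite[Chapter 12]{LV}. We use the same notation for groups and Lie algebras. There $\huaH^1$ is the group of $1$-cocycles, and $\huaH^n$ is the usual cohomology for $n\ge2$.

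\subsection{A Nomizu theorem}

Let $\Gamma$ be an ordinary nilpotent post-group, and let $\fa=\lambda(\Gamma)$ be its post-Lie algebra over $\Q$. Let $M$ be an $\fa$-module such that $\fa\ltimes M$ is nilpotent. The trivial and adjoint modules are examples. Since $\Int$ preserves the fibre powers of $\fa\ltimes M$ over $\fa$, the post-group $\Int(\fa\ltimes M)$ is an abelian group object over $\Gamma_\Q$. Pulling it back makes $M$ a $\Gamma$-module.

\begin{thm}
With this notation, there are natural isomorphisms
\[
\huaH^n(\Gamma;M)\cong\huaH^n(\fa;M),\qquad n\geq1.
\]
In particular, the cohomology $\huaH^*(\fa;\fa)$ of any nilpotent post-Lie algebra over $\Q$ is the Quillen cohomology of the post-group $\Int(\fa)$ with adjoint coefficients.
\end{thm}

\begin{proof}
The objects $K_\fa(M,n)$ and their fibre powers over $\fa$ are nilpotent, because $\fa\ltimes M$ is. As $\Int$ commutes with underlying spaces, it preserves these fibre powers and the geometric realizations in the bar construction. Thus $\Int K_\fa(M,n)\simeq K_{\Gamma_\Q}(M,n)$. The pullback of this object to $\Gamma$ is $K_\Gamma(M,n)$. Theorems \ref{thm:rat} and \ref{thm:main} now give
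\begin{align*}
\Map_{/\Gamma}(\Gamma,K_\Gamma(M,n))&\simeq\Map_{/\Gamma_\Q}(\Gamma,K_{\Gamma_\Q}(M,n))\\
&\simeq\Map_{/\Gamma_\Q}(\Gamma_\Q,K_{\Gamma_\Q}(M,n))\simeq\Map_{/\fa}(\fa,K_\fa(M,n)).
\end{align*}
Taking $\pi_0$ finishes the proof.
\end{proof}

\subsection{Exact sequences and semisimple post-Lie algebras}

Let $B$ now be any ordinary post-group, or any post-Lie algebra over $\bk$, and let $M$ be a $B$-module. The components of $D(B\ltimes M)\to DB$ define a $G$-module $M_G$ and an $E$-module $M_E$. The kernel $M_H$ of the surjection $M_E\to M_G$ is again an $E$-module.

\begin{thm}\label{thm:les}
There are groups $\huaH^n_\rel$, $n\geq1$, and long exact sequences
\begin{gather}
\cdots\to\huaH^n_\rel\to\huaH^n(B;M)\to\huaH^n(G;M_G)\to\huaH^{n+1}_\rel\to\cdots,\label{eq:les1}\\
\cdots\to\huaH^n_\rel\to\huaH^n(E;M_H)\to\bigoplus_{i=0,1}\huaH^n(G;s_i^*M_H)\to\huaH^{n+1}_\rel\to\cdots,\label{eq:les2}
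\end{gather}
both beginning with $0\to\huaH^1_\rel$.
\end{thm}

\begin{proof}
The category $\Delta_{\le1}$ is a Reedy category. For a section pair, the latching map at $[1]$ is $(s_0,s_1):G\amalg G\to E$ and the matching map is $p$. Hence, for section pairs $A$ and $A'$, the fibre of $\Map(A,A')\to\Map(G,G')$ over $f$ is the space of lifts of $fp$ through $p':E'\to G'$ that extend $(s_0'f,s_1'f)$; see \cite[\S A.2.9]{HTT}.

By Theorem \ref{thm:rect}, $\Map_{/B}(B,K_B(M,m))$ is the space of sections over $DB$ of the pair
\[
DK_B(M,m)=\big(K_G(M_G,m),K_E(M_E,m)\big).
\]
It maps to the space of sections of $K_G(M_G,m)$. By the previous paragraph, the fibre $R_m$ over the zero section consists of the sections of $K_E(M_H,m)$ that are trivialized over $G\amalg G$. In other words, $R_m$ is also the fibre of
\[
\Map_{/E}(E,K_E(M_H,m))\longrightarrow\prod_{i=0,1}\Map_{/G}(G,K_G(s_i^*M_H,m)).
\]
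These two fibre sequences are the loop spaces of the corresponding sequences for $m+1$. Put $\huaH^n_\rel=\pi_{m+1-n}R_m$ for large $m$, and take long exact homotopy sequences.
\end{proof}

Whitehead's lemmas now determine the cohomology of \cite{LST} in the semisimple case. For a post-Lie algebra $\fa$, put
\[
Z_0=\{y\mid x\rhd y=0\text{ for all }x\},\qquad Z_1=\{y\mid x\rhd y+[x,y]=0\text{ for all }x\}.
\]

\begin{thm}
Let $\fa$ be a finite-dimensional post-Lie algebra whose underlying Lie algebra $\h$ and sub-adjacent Lie algebra $\g$ are semisimple. Then
\[
\huaH^n(\fa;\fa)\cong H^{n-1}(\g;\bk)\otimes(Z_0\oplus Z_1),\qquad n\ge1.
\]
In particular $\huaH^2(\fa;\fa)=\huaH^3(\fa;\fa)=0$, and all infinitesimal deformations of $\fa$ are trivial.
\end{thm}

\begin{proof}
Here $M_G=\g$, $M_H=\h$, and $E=\h\rtimes\g$ is semisimple. The space $Z_i$ consists of the invariants of the $\g$-module $s_i^*\h$. For a finite-dimensional module $W$ over a semisimple Lie algebra $\mathfrak s$, we have
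\[
\huaH^1(\mathfrak s;W)\cong W/W^{\mathfrak s},\qquad\huaH^n(\mathfrak s;W)\cong H^n(\mathfrak s;\bk)\otimes W^{\mathfrak s}\quad(n\ge2).
\]
So $\huaH^*(\g;\g)$ and $\huaH^*(E;\h)$ are concentrated in degree $1$, where they equal $\g$ and $\h$. For $n\ge3$, the formula follows at once from \eqref{eq:les1} and \eqref{eq:les2}.

In low degrees the two sequences read
\begin{gather*}
0\to\huaH^1_\rel\to\huaH^1(\fa;\fa)\to\g\to\huaH^2_\rel\to\huaH^2(\fa;\fa)\to0,\\
0\to\huaH^1_\rel\to\h\to\h/Z_0\oplus\h/Z_1\to\huaH^2_\rel\to0.
\end{gather*}
Since $\dim\g=\dim\h$, they give
\begin{equation}\label{eq:euler}
\dim\huaH^1(\fa;\fa)-\dim\huaH^2(\fa;\fa)=\dim Z_0+\dim Z_1.
\end{equation}

The space $\huaH^1(\fa;\fa)$ consists of the derivations of $\fa$. Such a derivation induces derivations of $E$ and $\g$ compatible with $p$, $s_0$ and $s_1$. The derivation of $E$ equals $\ad e$ for a unique $e\in E$, and that of $\g$ is then $\ad x$ with $x=p(e)$. Compatibility with $s_i$ means that $z_i=e-s_i(x)$ lies in $Z_i$. As $\theta(x)=z_0-z_1$, the pair $(z_0,z_1)$ determines $x$, and hence $e$. So $\huaH^1(\fa;\fa)$ embeds in $Z_0\oplus Z_1$.

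By \eqref{eq:euler}, this embedding is an isomorphism and $\huaH^2(\fa;\fa)=0$. Since $H^1(\g;\bk)=H^2(\g;\bk)=0$, the formula holds for $n=1,2$ as well, and $\huaH^3(\fa;\fa)=0$. The last assertion follows from the classification of infinitesimal deformations in \cite[\S3]{LST}.
\end{proof}

\begin{rmk}
By a theorem of Burde, Dekimpe and Monadjem \cite{BDM}, the semisimplicity of $\g$ already implies that of $\h$.
\end{rmk}

\end{document}
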